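\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Pinching without convexity]{Hypersurfaces with quasiregular Gauss map: pinching without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A07, 53C42, 30C65}
\keywords{Gauss map, quasiregular mappings, curvature pinching, Bernstein problem, catenoid.}

\begin{abstract}
We show that a complete, conformally parabolic hypersurface of $\R^{n+1}$, $n\ge3$, whose principal curvatures are nonzero and have comparable absolute values is either an ovaloid or a cylinder $\bS^{n-1}\times\R$ with two flattening ends. In the second case the Gauss map is injective and omits exactly two points. We also solve the Bernstein problem for quasiregular Gauss maps in all dimensions $n\geq3$, with no growth assumption: a complete hypersurface whose Gauss map is quasiregular and takes values in a closed hemisphere is a hyperplane.
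\end{abstract}

\maketitle

\section{Introduction}

By a \emph{hypersurface} we mean a smooth immersion $X\colon M\to\R^{n+1}$ of a connected $n$-manifold without boundary, together with a unit normal field $N\colon M\to\bS^n$, its \emph{Gauss map}. The eigenvalues $\kappa_1,\dots,\kappa_n$ of $A=-dN$ are the principal curvatures, and $|A|=\max_i|\kappa_i|$. The Gauss map is \emph{quasiregular} if there are a constant $K$ and a fixed choice of sign such that
\begin{equation}\label{eq:qr}
|A|^n\le \pm K\det A\qquad\text{on }M.
\end{equation}
We define the \emph{pinching function} by
\[
\Lambda=\frac{\max_i|\kappa_i|}{\min_i|\kappa_i|},
\]
with $\Lambda=\infty$ where $\det A=0$, and we call $M$ \emph{pinched} if $\Lambda$ is bounded. A pinched hypersurface satisfies \eqref{eq:qr}. Nothing is assumed about the signs of the $\kappa_i$.

Every ovaloid, that is, every closed hypersurface with definite $A$, is pinched. For a noncompact example, fix $\alpha>0$ and let $\phi$ be the maximal solution of $\phi\phi''=\alpha(1+\phi'^2)$ with $\phi(0)=1$ and $\phi'(0)=0$. The principal curvatures of the complete hypersurface
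\begin{equation}\label{eq:cat}
\{(w,t)\in\R^n\times\R:|w|=\phi(t)\}
\end{equation}
are everywhere proportional to $(1,\dots,1,-\alpha)$. For $\alpha=n-1$ this is the catenoid.

Two classical rigidity theorems rest on \eqref{eq:qr}. Hamilton \cite{Hamilton} proved that a complete, pinched, convex hypersurface is compact; see \cite{ChengLu} for a recent proof by mean curvature flow. Simon \cite{Simon} proved that an entire graph in $\R^3$ with quasiregular Gauss map is a plane. Fern\'andez, G\'alvez and Mira \cite{FGM} studied the corresponding \emph{Bernstein problem} for complete surfaces whose normals lie in a hemisphere, and solved it for surfaces of bounded second fundamental form. These results concern either convex hypersurfaces or dimension two. We study what happens when both restrictions are removed:
\begin{flushleft}
\emph{Which complete hypersurfaces of dimension $n\ge3$ are pinched? Does the Bernstein theorem hold for quasiregular Gauss maps in these dimensions?}
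\end{flushleft}

We answer the first question for conformally parabolic hypersurfaces; see Section~\ref{sec:parabolic} for the definition. This class contains all complete hypersurfaces whose geodesic balls satisfy $\vol B(o,r)=O(r^n\log^{n-1}r)$, and in particular all convex ones.

\begin{theorem}\label{thm:main}
Let $M$ be a complete, conformally parabolic, pinched hypersurface of $\R^{n+1}$ with $n\ge3$. Then one of the following holds.
\begin{itemize}
\item[(a)] $M$ is an ovaloid.
\item[(b)] The Gauss map is a diffeomorphism of $M$ onto the complement of two points in $\bS^n$, and one principal curvature has the sign opposite to that of the other $n-1$. Each of the two ends is a graph over the exterior of a ball in a hyperplane, with gradient tending to zero.
\end{itemize}
\end{theorem}

By \eqref{eq:cat}, case (b) occurs for every value of $\sup\Lambda$. The theorem is false for $n=2$, since the helicoid is parabolic and has $\Lambda\equiv1$.

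On a minimal hypersurface $\operatorname{Ric}=-A^2$, so pinching is an intrinsic condition. We obtain a characterization of the catenoid that assumes nothing about topology, embeddedness or total curvature.

\begin{corollary}\label{cor:catenoid}
Let $M$ be a complete, conformally parabolic minimal hypersurface of $\R^{n+1}$ with $n\ge3$. If $\operatorname{Ric}\le\eps\operatorname{Scal}<0$ for a constant $\eps>0$, then $M$ is a catenoid.
\end{corollary}

The first step towards Theorem~\ref{thm:main} is a description of the ends. For this the Gauss map may be arbitrary on a compact set, and the pinching may degenerate slowly.

\begin{theorem}\label{thm:ends}
Let $M$ be a complete hypersurface of $\R^{n+1}$ with $n\ge3$, and let $o\in M$. Suppose that either
\begin{itemize}
\item[(i)] $M$ is conformally parabolic and $\Lambda$ is bounded outside a compact set, or
\item[(ii)] $\vol B(o,r)=O(r^n)$, and $\Lambda(x)=O(\log d(o,x))$ as $d(o,x)\to\infty$.
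\end{itemize}
Then $M$ is the complement of a finite set $E$ in a closed manifold $\overline M$, and $N$ extends to a smooth map of $\overline M$ that is a local diffeomorphism near $E$. The end at $\omega\in E$ is a graph over the exterior of a ball in $N(\omega)^\perp$, with gradient tending to zero. In particular, $X$ is proper and $\int_M|\det A|<\infty$.
\end{theorem}

The mechanism behind this is the global homeomorphism theorem of Zorich and its extension to parabolic manifolds; see \cite{Zorich} and \cite[Chapter 6]{Gromov}. Versions for isolated singularities and for unbounded distortion are in \cite{AgardMarden} and \cite{HolopainenPankka}, and the logarithmic scale in (ii) also governs compact branch sets of entire mappings \cite{KLT}. We prove the local form that we need in Lemma~\ref{lem:zorich}.

Our answer to the second question needs no assumption on growth, properness or the size of the curvature.

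\begin{theorem}\label{thm:bernstein}
Let $M$ be a complete hypersurface of $\R^{n+1}$ with $n\ge3$. If the Gauss map is quasiregular and its image lies in a closed hemisphere, then $M$ is a hyperplane.
\end{theorem}

In contrast with minimal graphs \cite{BDG}, there is no critical dimension. The normals of a complete noncompact convex hypersurface lie in a hemisphere, so Theorem~\ref{thm:bernstein} also contains Hamilton's theorem for $n\ge3$.

Finally, condition (ii) is sharp in the logarithmic scale. Just beyond it, every signature occurs.

\begin{theorem}\label{thm:example}
Let $n=p+q\ge3$ with $p,q\ge1$, and let $\eps>0$. There is a properly embedded hypersurface diffeomorphic to $\bS^p\times\R^q$, with $p$ positive and $q$ negative principal curvatures, such that
\[
\vol B(o,r)=O(r^n),\qquad \Lambda(x)\le C\log^{1+\eps}\bigl(2+d(o,x)\bigr),
\]
and the Gauss map has no limit at any end.
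\end{theorem}

We have not been able to decide whether parabolicity can be omitted from Theorem~\ref{thm:main}; see Section~\ref{sec:final}.

\section{Preliminaries}

\subsection{Notation}
Distances, balls $B(x,r)$ and the volume element $dV$ on $M$ refer to the induced metric unless we say otherwise. Constants $C$ may change from line to line. A \emph{section} of a map $F$ over an open set $Y$ is a continuous map $s$ with $F\circ s=\operatorname{id}_Y$. If $Y$ is connected and $F$ is a local homeomorphism near $s(Y)$, then $s(Y)$ is a component of $F^{-1}(Y)$.

\subsection{Projections}\label{sec:proj}
Let $M$ be complete, let $a\in\bS^n$, and let $F\colon M\to a^\perp$ be the orthogonal projection of $X$. For every tangent vector $w$,
\[
|\ip Na|\,|w|\le|dF(w)|\le|w|.
\]
Hence a smooth path in $a^\perp$ can be lifted for as long as the lift remains in $\{|\ip Na|\ge c\}$, $c>0$, and lifting multiplies length by at most $1/c$. If all radii of an open ball lift from a point over its centre, the lifts form a section over the ball. If there is such a section over all of $a^\perp$, then $M$ is an entire graph.

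\subsection{Parabolicity}\label{sec:parabolic}
A Riemannian $n$-manifold is \emph{conformally parabolic} if, for each compact set, there are smooth compactly supported functions $0\le\varphi\le1$, equal to $1$ on that set, with $\|\nabla\varphi\|_{L^n}$ arbitrarily small.

\begin{lemma}\label{lem:exhaustion}
Under either hypothesis of Theorem~\ref{thm:ends} there are a compact set $M_0$, outside which $\det A\neq0$, and a smooth proper function $u\colon M\to[0,\infty)$ such that
\[
\int_{M\setminus M_0}\Lambda^{n-1}|\nabla u|^n\,dV<\infty.
\]
\end{lemma}

\begin{proof}
In case (i), take functions $\varphi_j$ as above for an exhaustion by compact sets, with $\|\nabla\varphi_j\|_{L^n}\le2^{-j}$, and put $u=\sum_j(1-\varphi_j)$. In case (ii), take a smooth function $\tilde r$ with $|\tilde r-d(o,\cdot)|\le1$ and $|\nabla\tilde r|\le2$, and put $u=\log\log\log(100+\tilde r)$. For large $k$ the annulus $B(o,2^{k+1})\setminus B(o,2^k)$ contributes at most $C/(k\log^nk)$ to the integral.
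\end{proof}

The last computation also shows that $\vol B(o,r)=O(r^n\log^{n-1}r)$ implies parabolicity.

\subsection{Quasiregular mappings}
Let $B\subset\R^n$ be a ball centred at the origin and let $B'$ be a smaller concentric ball. A continuous map $f\in W^{1,n}_{\rm loc}(B,\R^n)$ is $K$-quasiregular if $|Df|^n\le K\det Df$ almost everywhere. We use the following facts; see \cite{Rickman} and \cite{HKM}.
\begin{itemize}
\item[(Q1)] A nonconstant quasiregular mapping is open (Reshetnyak's theorem).
\item[(Q2)] A uniformly bounded family of $K$-quasiregular mappings is equicontinuous on $B'$, and its locally uniform limits are $K$-quasiregular.
\item[(Q3)] If the last coordinate $f_n$ is positive, then
\[
\osc_{B'}f+\|Df\|_{L^n(B')}\le C(n,K,B,B')\,f_n(0).
\]
\end{itemize}
Fact (Q3) combines three standard estimates on successively smaller balls. Harnack's inequality bounds $f_n$ by $Cf_n(0)$, the Caccioppoli inequality gives $\int\varphi^n|Df|^n\le C\int f_n^n|\nabla\varphi|^n$, and the oscillation of $f$ is bounded by $C\|Df\|_{L^n}$.

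\subsection{Morse theory}\label{sec:morse}
Let $f$ be a smooth function on a complete manifold. Suppose that its critical points are nondegenerate and that $|\nabla f|$ is bounded away from zero outside a compact set. Write $M^c=\{f\le c\}$. By \cite{Palais}, as $c$ increases through a critical value, $M^c$ changes up to homotopy by the attachment of one cell for each critical point at that level, of dimension equal to the index. Between critical values the homotopy type does not change.

\section{Proof of Theorem~\ref{thm:ends}}

Let $M_0$ and $u$ be as in Lemma~\ref{lem:exhaustion}. For $y\in\bS^n$ put
\[
G(y)=\Bigl(\sum_{x\in N^{-1}(y)\setminus M_0}|A^{-1}\nabla u(x)|^n\Bigr)^{1/n}.
\]
By the area formula,
\begin{equation}\label{eq:G}
\int_{\bS^n}G^n=\int_{M\setminus M_0}|A^{-1}\nabla u|^n|\det A|\,dV\le\int_{M\setminus M_0}\Lambda^{n-1}|\nabla u|^n\,dV<\infty.
\end{equation}
Let $Q=[0,1]^{n-1}$.

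\begin{lemma}\label{lem:zorich}
Let $V\subset\bS^n$ be an open ball of radius less than $\pi/2$, and let $W$ be a component of $N^{-1}(V)$ that does not meet $M_0$. Then $N|_W$ is injective. Moreover, for every smooth map $\sigma\colon Q\to V$ there are rotations $\theta\in SO(n+1)$, arbitrarily close to the identity, with $\theta\sigma(Q)\subset N(W)$.
\end{lemma}

\begin{proof}
Call a smooth map $\sigma\colon Q\to\bS^n$ \emph{good} if $G\circ\sigma\in L^n(Q)$. By \eqref{eq:G} and Fubini's theorem, for each $\sigma$ the map $\theta\sigma$ is good for almost every rotation $\theta$.

We claim that a good map $\sigma\colon Q\to V$ lifts to $W$ from any point of $W$ over $\sigma(0)$. Let $t_*>0$ be the supremum of those $t\le1$ for which the lift $\tilde\sigma$ exists on $[0,t]^{n-1}$. On $[0,t_*)^{n-1}$ we have
\[
|\nabla(u\circ\tilde\sigma)|\le|D\sigma|\,G\circ\sigma\in L^n.
\]
The cube has dimension less than $n$, so $u\circ\tilde\sigma$ is bounded by Morrey's inequality. Since $u$ is proper and $\sigma(Q)$ is compact in $V$, the lift stays in a compact subset of $W$. Through the points of this subset, $N$ has inverse branches on balls of a fixed radius. Hence the lift extends from $[0,t]^{n-1}$ to $Q\cap[0,t+\eps]^{n-1}$, with $\eps>0$ independent of $t<t_*$. This proves the claim.

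Apply the claim to small rotations of paths that start in $N(W)$, regarded as maps of $Q$. It follows that $N(W)$ is dense in $V$. Thus, for any smooth $\sigma\colon Q\to V$, the rotations with $\theta\sigma(0)\in N(W)$ form an open set whose closure contains the identity. The claim now gives the second assertion.

Suppose that $x_0\ne x_1$ are points of $W$ with $N(x_0)=N(x_1)=y$. Join them by a smooth path $\gamma$ in $W$. Contracting $N\circ\gamma$ to $y$ along geodesics gives a smooth map $\sigma\colon[0,1]^2\to V$ that equals $N\circ\gamma$ on one side of the square and $y$ on the other three. As $n\ge3$, we may regard $\sigma$ as a map of $Q$. For $\theta$ close to the identity, $\theta\circ N\circ\gamma$ has a lift close to $\gamma$, and this lift has distinct endpoints. If $\theta\sigma$ is good, the lift extends over the square and is constant on the other three sides. This is a contradiction.
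\end{proof}

After enlarging $M_0$, choose a Riemannian metric $g_0$ on $M$ that equals the pullback of the spherical metric by $N$ outside $M_0$. Let $\overline M$ be the metric completion of $(M,g_0)$, and let $E=\overline M\setminus M$. This is a closed set.

\begin{proposition}\label{prop:compact}
The space $\overline M$ is a closed Riemannian manifold, and $N$ extends to a local isometry near $E$. Each point of $E$ lies in the interior of arbitrarily small closed balls whose boundaries do not meet $E$.
\end{proposition}

\begin{proof}
Let $M_1$ be a compact neighbourhood of $M_0$. Choose $r_0\in(0,\pi/8)$ so that through each $x'\in\partial M_1$ there is a section of $N$ over $B(N(x'),4r_0)$ that avoids $M_0$. For $x\in M\setminus M_1$, let $W$ be the component of $N^{-1}(B(N(x),2r_0))$ containing $x$. Then $W$ avoids $M_0$. Indeed, otherwise it would meet $\partial M_1$ and so lie in the image of one of these sections.

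Lemma~\ref{lem:zorich}, applied to geodesic segments, shows that $N(W)$ is dense in $B(N(x),2r_0)$ and that its length metric is the spherical distance. A path that starts at $x$ and has $g_0$-length less than $2r_0$ stays in $W$. Therefore $N$ maps the $g_0$-ball of radius $r_0$ about $x$ isometrically onto a dense subset of $B(N(x),r_0)$. The corresponding ball in $\overline M$ is then isometric to $B(N(x),r_0)$.

These balls cover $E$. So $\overline M$ is a complete Riemannian manifold with curvature $1$ outside a compact set. It contains no ray, and hence it is compact. The last assertion follows from Lemma~\ref{lem:zorich} applied to parametrizations of small spheres.
\end{proof}

We now use the completeness of the induced metric, and the fact that the exterior of a ball in $\R^n$ is simply connected for $n\ge3$.

\begin{lemma}\label{lem:sheets}
Let $U\subset M$ be a closed region with nonempty compact boundary, and suppose that $\ip Na\ge1/2$ on $U$. Let $F\colon M\to a^\perp$ be the projection. Then $F|_U$ is proper. For large $r$, the set $U\cap\{|F|>r\}$ has finitely many components, and $F$ maps each of them diffeomorphically onto $\{|y|>r\}$.
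\end{lemma}

\begin{proof}
Let $r>\max_{\partial U}|F|$. Lifts of paths in $\{|y|>r\}$ cannot reach $\partial U$. By Section~\ref{sec:proj}, $F|_U$ is a covering map over this set, and the covering is trivial.

Suppose that some $x\in U$ has $|F(x)|\le r$ and $\dist(x,\partial U)>6r$. Then there is a section through $x$ over $B(F(x),3r)\supset B(0,2r)$, with values in the interior of $U$. On the connected shell $\{r<|y|<2r\}$ it coincides with one of the sheets of the covering. Together they give a section over $a^\perp$, whose image must be all of $M$. This contradicts $\partial U\ne\emptyset$.

Thus $U\cap\{|F|\le r\}$ is bounded and closed, hence compact, for every large $r$. So $F|_U$ is proper, and the number of sheets is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Let $\omega\in E$. Choose a small closed ball $D$ around $\omega$ as in Proposition~\ref{prop:compact}, and apply Lemma~\ref{lem:sheets} with $U=D\cap M$ and $a=N(\omega)$. For each sheet $S$, the closures in $\overline M$ of the connected sets $S\cap\{|F|>t\}$ decrease, as $t\to\infty$, to a connected subset of $E$. Since $E$ is totally disconnected, this subset is a point. Every point of $E\cap D$ arises in this way, because $F|_U$ is proper. Hence $E\cap D$ is finite, and by compactness so is $E$.

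We may now assume that $D\cap E=\{\omega\}$. A small punctured ball about $\omega$ is connected, lies in $\{|F|>r\}$ and meets every sheet. So there is exactly one sheet. It is the graph of a function $v$ on $\{|y|>r\}$, and $\nabla v\to0$ because $N\to a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $M$ be as in Theorem~\ref{thm:main}. By Theorem~\ref{thm:ends}, $N\colon\overline M\to\bS^n$ is a local diffeomorphism of closed manifolds, hence a diffeomorphism. Let $k$ be the number of points of $E$. If $k=0$, then $M$ is closed, so $A$ is definite at some point and therefore everywhere. This is case (a).

From now on $k\ge1$. The numbers $p$ and $q$ of positive and negative principal curvatures are constant. If $\pm a\notin N(E)$, the height function $f_a=\ip Xa$ has exactly two critical points,
\[
x_+(a)=N^{-1}(a)\qquad\text{and}\qquad x_-(a)=N^{-1}(-a).
\]
Its Hessians there are $A$ and $-A$, so the indices are $q$ and $p$, respectively.

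\begin{proposition}\label{prop:count}
Either $k=2$ and $\{p,q\}=\{1,n-1\}$, or $k=1$ and $|p-q|=1$. In the second case, whenever $\pm a\notin N(E)$, the critical point of $f_a$ with the larger index has the larger critical value.
\end{proposition}

\begin{proof}
Consider an end with limit normal $e$, written as the graph of $v$. On this end
\[
f_a(y)=\ip y{a'}+\ip ae\,v(y),\qquad a'=a-\ip ae\,e\ne0.
\]
After shrinking the end, $v$ is $|a'|/2$-Lipschitz, and we extend it to $e^\perp$ with the same constant. Then $f_a$ increases at rate at least $|a'|/2$ in the direction of $a'$, so its sublevel sets in $e^\perp$ are homeomorphic to half-spaces. Low sublevel sets avoid the removed ball. Thus Section~\ref{sec:morse} applies to $f_a$, and for large $T$ the set $M^{-T}$ is the disjoint union of $k$ contractible sets.

Since $M$ is an $n$-sphere with $k$ punctures, the homology of the pair $(M,M^{-T})$ is $\mathbb Z^{k-1}$ in each of the two distinct degrees $1$ and $n-1$, and zero in all other degrees. On the other hand, the pair is built from two cells, of dimensions $p$ and $q$. Hence $k\le2$, and $k=2$ forces $\{p,q\}=\{1,n-1\}$.

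If $k=1$, the homology of the pair vanishes, so the two critical values are distinct. For $c$ between them, the exact sequence of the triple gives
\[
H_{j+1}(M,M^c)\cong H_j(M^c,M^{-T})\qquad\text{for all }j.
\]
So the index of the upper critical point exceeds that of the lower one by exactly one.
\end{proof}

\begin{proposition}\label{prop:oneend}
The case $k=1$ does not occur.
\end{proposition}

\begin{proof}
Suppose that $k=1$. Replacing $N$ by $-N$ if necessary, we may assume that $q=p+1$. Since $n\ge3$, both $p$ and $q$ are positive, and so no height function has a local extremum on $M$. Let $e$ be the limit normal, and write the end as the graph of $v$ in the direction $e$.

For $x$ far out on the end take $a=N(x)$, so that $x=x_+(a)$. As $x\to\infty$, the point $x_-(a)$ converges to $N^{-1}(-e)\in M$. By Proposition~\ref{prop:count},
\[
\ip{X(x)}{N(x)}=f_a(x_+(a))>f_a(x_-(a))\ge-C.
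\]
In terms of $v$, this says that $v-\ip y{\nabla v}\ge-C_1$ for large $|y|$. Hence $(v+C_1)/|y|$ is nonincreasing along rays. It tends to zero because $\nabla v\to0$. Therefore $v\ge-C_1$ for large $|y|$.

Put $z=\ip Xe$ and $m=\liminf_{|y|\to\infty}v(y)$. Since $z$ has no minimum, $m$ is finite and $z>m$ on $M$. By pinching, the eigenvalues of $D^2v$ have both signs and uniformly comparable absolute values. So $v$ solves an equation $\sum a_{ij}\partial_i\partial_jv=0$ with measurable, uniformly elliptic coefficients. The Krylov--Safonov Harnack inequality \cite[Corollary 9.25]{GT} gives
\[
\max_{|y|=r}(v-m)\le C\min_{|y|=r}(v-m)
\]
for large $r$, with $C$ independent of $r$. Hence $\max_{|y|=r_j}v\to m$ along some sequence $r_j\to\infty$. For large $j$, the function $z$ then has an interior maximum on the compact part of $M$ bounded by $\{|y|=r_j\}$. This is a contradiction.
\end{proof}

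Theorem~\ref{thm:main} follows from Theorem~\ref{thm:ends} and Propositions~\ref{prop:count} and~\ref{prop:oneend}.

\begin{proof}[Proof of Corollary~\ref{cor:catenoid}]
The hypothesis means that $\kappa_i^2\ge\eps\sum_j\kappa_j^2>0$ for every $i$. So $M$ is pinched, and case (b) holds. Schoen \cite[Proposition 3 and Theorem 3]{Schoen} proved that a complete connected minimal hypersurface of dimension $n\ge3$ with two ends, each a graph of bounded slope over the exterior of a bounded region, is a catenoid.
\end{proof}

\section{Proof of Theorem~\ref{thm:bernstein}}

We shall pass to a limit that need not be smooth. By a \emph{weak hypersurface} we mean a complete connected $C^1$ immersion whose unit normal belongs to $W^{1,n}_{\rm loc}$ and satisfies \eqref{eq:qr} almost everywhere. Fix $e\in\bS^n$, identify $e^\perp$ with $\R^n$, and write $\nu=\ip Ne$. Let $F\colon M\to\R^n$ be the projection.

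\subsection{Graphs}
The integral estimate below is a higher-dimensional relative of those used for graphs in $\R^3$; see \cite{Simon} and \cite[Chapter 16]{GT}.

\begin{proposition}\label{prop:graph}
Let $M$ be a weak hypersurface with $n\ge3$. Suppose that $\nu>0$, that $F$ is injective, and that
\begin{equation}\label{eq:integrable}
\int_{\{|F|\le r\}}\bigl(|A|+|A|^n\bigr)\,dV<\infty\qquad\text{for every }r.
\end{equation}
Then $M$ is a hyperplane. In particular, this holds for entire graphs.
\end{proposition}

\begin{proof}
We first compute on a smooth hypersurface. Let $\sigma_j$ be the elementary symmetric functions of the principal curvatures. The Newton tensors $T_0=I$ and $T_j=\sigma_jI-AT_{j-1}$ are divergence free and satisfy $\tr(AT_{j-1})=j\sigma_j$; see \cite{Reilly}. The tangential part $e^\top$ of $e$ satisfies $\nabla e^\top=\nu A$ and $\nabla\nu=-Ae^\top$.

Let $\zeta\in C_c^\infty(\R^n)$, regarded as a function on $\R^{n+1}$ that is constant in the direction $e$. With $\zeta_N=\ip{D\zeta}N$ we have
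\[
\ip{\nabla\zeta}{e^\top}=-\nu\zeta_N,\qquad\nabla^2\zeta=D^2\zeta|_{TM}+\zeta_NA.
\]
It follows that
\begin{align*}
\dv(\zeta T_{n-1}e^\top)&=n\nu\zeta\det A-\nu\sigma_{n-1}\zeta_N+\ip{T_{n-2}\nabla\zeta}{\nabla\nu},\\
\dv(\nu T_{n-2}\nabla\zeta)&=\nu\tr(T_{n-2}D^2\zeta)+(n-1)\nu\sigma_{n-1}\zeta_N+\ip{T_{n-2}\nabla\zeta}{\nabla\nu}.
\end{align*}
So the field $Z=\zeta T_{n-1}e^\top-\nu T_{n-2}\nabla\zeta$ satisfies
\begin{equation}\label{eq:div}
\dv Z=\nu\bigl(n\zeta\det A-n\sigma_{n-1}\zeta_N-\tr(T_{n-2}D^2\zeta)\bigr).
\end{equation}
Every term on the right carries the factor $\nu$, and $\nu\,dV$ is Lebesgue measure $dy$ on the base.

Our $M$ is the graph of a function $v\in C^1\cap W^{2,n}_{\rm loc}$ on $\Omega=F(M)$. The weak form of \eqref{eq:div} involves only polynomials of degree at most $n$ in $D^2v$, with coefficients continuous in $\nabla v$. By mollification it holds on $M$ for compactly supported Lipschitz test functions. By \eqref{eq:integrable}, both $Z$ and the right side of \eqref{eq:div} are integrable. Since $M$ is complete, there are cutoff functions increasing to $1$ whose gradients tend to zero uniformly. Hence the right side of \eqref{eq:div} has integral zero. For $\zeta\ge0$, inequality \eqref{eq:qr} now gives
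\[
\int_\Omega\zeta|A|^n\,dy\le C\int_\Omega\bigl(|A|^{n-1}|D\zeta|+|A|^{n-2}|D^2\zeta|\bigr)\,dy.
\]
Take $\zeta=\eta^n$ with $0\le\eta\le1$. By Young's inequality,
\begin{equation}\label{eq:heinz}
\int_\Omega\eta^n|A|^n\,dy\le C\int_{\R^n}\bigl(|D\eta|^n+|D^2\eta|^{n/2}\bigr)\,dy.
\end{equation}
Finally let $\eta(y)=\psi(\log|y|/\log R)$, where $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. The right side of \eqref{eq:heinz} is at most $C(\log R)^{1-n/2}$, which tends to zero as $R\to\infty$. Thus $A=0$ almost everywhere.
\end{proof}

\subsection{Rescaling}
Call a weak hypersurface \emph{uniform} if $|N(x)-N(x')|\le1/10$ whenever $d(x,x')\le1/2$. By Section~\ref{sec:proj}, a neighbourhood of each point $x$ is then a graph of small slope over a ball of radius $1/3$, in any hyperplane whose normal is within $1/10$ of $N(x)$. This neighbourhood contains $B(x,1/3)$. In these charts $N$, followed by a stereographic projection from a distant point, is a bounded quasiregular mapping, with bounds that depend only on $n$ and $K$.

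\begin{lemma}\label{lem:rescale}
If Theorem~\ref{thm:bernstein} is false, there is a uniform weak hypersurface with $\nu>0$ that is not a hyperplane.
\end{lemma}

\begin{proof}
Let $M$ be a counterexample, with $\nu\ge0$. Let $\rho(x)$ be the distance from $x$ to the set $\{x':|N(x')-N(x)|\ge1/10\}$. If $\rho(x)=\infty$ for some $x$, then $M$ is an entire graph over $N(x)^\perp$, contrary to Proposition~\ref{prop:graph}. So $\rho$ is finite. It is locally bounded away from zero.

For each $j$ there is a point $x_j$ with $\rho\ge\rho(x_j)/2$ on $B(x_j,j\rho(x_j))$. Otherwise we could halve $\rho$ repeatedly, by steps of summable length, and obtain a convergent sequence along which $\rho\to0$. Translate and rescale so that $X(x_j)=0$ and $\rho(x_j)=1$. This preserves \eqref{eq:qr}, and the rescaled hypersurfaces satisfy the uniformity condition on $B(x_j,j)$.

For fixed $R$, the balls $B(x_j,R)$ are covered by a bounded number of the charts described above. By (Q2), the normals are equicontinuous. By Gromov's compactness theorem and the Arzel\`a--Ascoli theorem, a subsequence converges in the pointed sense, and in $C^1$ in the charts, to a complete $C^1$ hypersurface. By (Q2) again, the limit is a uniform weak hypersurface, possibly with a different $K$. It has $\nu\ge0$. Its normal changes by $1/10$ within distance $1$ of the base point, so it is not constant. By (Q1), $\nu>0$.
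\end{proof}

\subsection{Injectivity of the projection}
In this subsection $M$ is a uniform weak hypersurface with $\nu>0$. In particular, $F$ is a local homeomorphism.

Given $x\in M$, project $\bS^n$ stereographically from a point of the equator $e^\perp\cap\bS^n$ at angle at least $\pi/2$ from $N(x)$. The upper hemisphere becomes a half-space. In the chart about $x$, the normal becomes a quasiregular mapping whose last coordinate is comparable to $\nu$. By (Q3),
\begin{equation}\label{eq:small}
\sup_{B(x,1/10)}|N-N(x)|+\|A\|_{L^n(B(x,1/10))}\le C\nu(x),
\end{equation}
with $C$ independent of $x$. In particular, $\nu$ is comparable to $\nu(x)$ on $B(x,1/10)$.

So $M$ is nearly flat wherever it is nearly vertical. The idea of continuing a multigraph along its vertical limits comes from Hauswirth, Rosenberg and Spruck \cite{HRS}; see also \cite{FGM}. We express it as a concavity property.

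\begin{lemma}\label{lem:injective}
The projection $F$ is injective.
\end{lemma}

\begin{proof}
Let $\delta(x)$ be the largest radius of an open ball about $F(x)$ over which there is a section through $x$. If $\delta$ is infinite somewhere, $M$ is an entire graph. So assume that $\delta$ is finite. Then it is continuous. By \eqref{eq:small} and Section~\ref{sec:proj}, $\nu\le C\delta$.

Fix $x$, and let $s$ be the section through $x$ over $B=B(F(x),\delta(x))$. By maximality there is $b\in\partial B$ such that the lift of the radius ending at $b$ has no endpoint in $M$. Let $m$ be the inner unit normal of $B$ at $b$, and put $x_t=s(b+tm)$. Then $\delta(x_t)\le t$, so $\nu(x_t)\to0$ as $t\to0$.

We claim that $N(x_t)$ tends to $m$ or to $-m$. Suppose that $N(x_{t_i})\to N_0\ne\pm m$ for some $t_i\to0$. Then $N_0\in\R^n$, and there is a unit vector $w\in\R^n$ with $w\perp N_0$ and $\ip wm>0$. By \eqref{eq:small}, $B(x_{t_i},1/10)$ is a graph over a region in $N_0^\perp$, with slope tending to zero. Let $c_i\colon[0,\tau]\to M$ be the path from $x_{t_i}$ that lies over a segment in the direction $w$. Then $F\circ c_i$ converges in $C^1$ to the segment from $b$ to $b+\tau w$. For small fixed $\tau$ and large $i$, the distance from $F\circ c_i$ to the centre of $B$ is decreasing, so $c_i$ lies in $s(B)$. Hence $c_i(\tau)\to s(b+\tau w)$. But $\nu(c_i(\tau))\le C\nu(x_{t_i})\to0$, which contradicts $\nu>0$. The claim follows.

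Thus for $0<t\le t_0$ a neighbourhood of $x_t$ is a graph over the vertical hyperplane $m^\perp$. For $\xi\in\R^n$ with $\xi\perp m$ and $|\xi|<1/20$, let $x_t(\xi)$ be the point of this graph with
\[
X(x_t(\xi))-X(x_t)\in\xi+\R m.
\]
It depends continuously on $(t,\xi)$ and projects into the line $\ell_\xi=b+\xi+\R m$. By \eqref{eq:small},
\begin{equation}\label{eq:escape}
F(x_t(\xi))\to b+\xi\quad\text{and}\quad\nu(x_t(\xi))\to0\qquad\text{as }t\to0.
\end{equation}

Let $y=b+\xi+hm$ be close to $F(x)$. Then $\xi$ is small, so $x_{t_0}(\xi)\in s(B)$. Hence $s(y)$ and all the points $x_t(\xi)$ lie in one component of $F^{-1}(\ell_\xi)$. This component is a connected one-manifold, so $F$ maps it homeomorphically onto an open interval of $\ell_\xi$. By \eqref{eq:escape} and $\nu>0$, the interval does not contain $b+\xi$. Therefore
\[
\delta(s(y))\le h=\ip{y-b}m
\]
for $y$ near $F(x)$, with equality at $y=F(x)$. So in the coordinates given by $F$, the continuous function $\delta$ is touched from above by an affine function at every point. It is therefore concave along every lifted segment.

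Fix $o\in M$, and let $S$ be the set of endpoints of lifted segments that start at $o$. This set is open. If $x_i\in S$ and $x_i\to x$, concavity gives $\delta\ge c>0$ on all the corresponding lifts. Each lift then extends to a section over the $c$-neighbourhood of its segment. For large $i$ the image of this section contains $x$, and so $x\in S$. Thus $S=M$. Since a segment has at most one lift from $o$, the map $F$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
Suppose that the theorem is false, and let $M$ be given by Lemma~\ref{lem:rescale}. By Lemma~\ref{lem:injective}, $F$ is injective. Cover $M$ by balls of radius $1/10$ with bounded overlap. On each of them, \eqref{eq:small} gives $\int(|A|+|A|^n)\,dV\le C\int\nu\,dV$. Hence
\[
\int_{\{|F|\le r\}}\bigl(|A|+|A|^n\bigr)\,dV\le C\int_{\{|F|\le r+1\}}\nu\,dV\le C(r+1)^n.
\]
By Proposition~\ref{prop:graph}, $M$ is a hyperplane. This is a contradiction.
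\end{proof}

\section{Hypersurfaces with slowly degenerating pinching}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\phi$ be the even function with $\phi(0)=1$ and
\[
\phi''(t)=(4+t^2)^{-1/2}\log^{-1-\eps}(4+t^2).
\]
Since $\phi''$ is integrable, $\phi'$ increases to a finite positive limit. Put
\[
M=\{(w,y)\in\R^{p+1}\times\R^q:|w|=\phi(|y|)\}.
\]
This is a properly embedded copy of $\bS^p\times\R^q$. Write $t=|y|$ and $W=(1+\phi'(t)^2)^{1/2}$. The functions $\phi(t)$, $1+t$ and $1+d(o,\cdot)$ are comparable and $W$ is bounded, so $\vol B(o,r)=O(r^n)$.

With respect to the normal $N=W^{-1}(-w/|w|,\phi'(t)y/t)$, the principal curvatures are
\[
\frac1{\phi W}\quad(p\text{ times}),\qquad-\frac{\phi'}{tW}\quad(q-1\text{ times}),\qquad-\frac{\phi''}{W^3}.
\]
In absolute value, the first two are comparable to $(1+t)^{-1}$, and the last is comparable to $(1+t)^{-1}\log^{-1-\eps}(2+t)$. This gives the bound for $\Lambda$. Since $W$ is bounded, the oscillation of $N$ on the spheres $\{y=\text{const}\}$ does not tend to zero. So $N$ has no limit at any end.
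\end{proof}

The convex graph of $\phi(|y|)$ over $\R^n$ satisfies the same bound for $\Lambda$. Thus Theorem~\ref{thm:bernstein} also fails if quasiregularity is replaced by this bound.

\section{Final remarks}\label{sec:final}

Once Theorem~\ref{thm:ends} is available, the proof of Theorem~\ref{thm:main} uses the boundedness of $\Lambda$ only in Proposition~\ref{prop:oneend}. The case treated there has $|p-q|=1$, and so it arises only in odd dimensions. For even $n\ge4$, the classification therefore holds for every complete hypersurface with $\det A\ne0$ that satisfies condition (ii) of Theorem~\ref{thm:ends}. We do not know whether the same is true for odd $n$.

The hypersurfaces in both cases of Theorem~\ref{thm:main} are conformally parabolic. So the classification of all complete pinched hypersurfaces of dimension $n\ge3$ comes down to whether a nonparabolic one exists. Theorem~\ref{thm:bernstein} rules this out when the normals lie in a hemisphere. In general the question remains open.

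\end{document}
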